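\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\bC{\mathbb C}\def\fg{\mathfrak g}\def\fm{\mathfrak m}
\def\cC{{\cal C}}\def\cE{{\cal E}}\def\cF{{\cal F}}\def\cM{{\cal M}}
\def\cN{{\cal N}}\def\cO{{\cal O}}\def\cT{{\cal T}}
\def\sx{\mathsf x}\def\sy{\mathsf y}\def\Q{\mathsf Q}
\def\Hom{{\rm Hom}}\def\Gr{{\rm Gr}}\def\del{\partial}

\begin{document}

\begin{center}
{\Large\bf $n$-point functions in $N=4$ SYM}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

The superconformal Ward identities are studied for $n\geq5$ chiral primary multiplets in $N=4$ Yang-Mills theory, keeping all the odd coordinates. A formula, valid for all charges, is derived for the number of arbitrary functions of the $4n-15$ cross-ratios in the general solution. In an explicit range of charges, which includes all equal charges $Q\geq8$, the identities are solved completely near a generic configuration. Every solution is a constant times a product of propagators, plus the product of the 32 supercharges acting on a potential. In this range the leading component obeys exactly two conditions: it is constant on the Drukker-Plefka locus, and its normal derivative there is a closed one-form. For five supercurrents these conditions are far from sufficient. That correlator contains seven arbitrary functions, and only three of them appear among the 22 structures of its leading component.

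\section{Introduction}

Correlation functions of chiral primary operators are the main source of quantitative information about $N=4$ Yang-Mills theory and its AdS dual. At four points their kinematics is fully understood. Following the result of \cite{EPSS} for the supercurrent, Heslop and Howe \cite{HH} solved the Ward identities for four multiplets of charge $Q$ in analytic superspace. The solution consists of $\frac12Q(Q-1)$ arbitrary functions of two variables and a protected part made of functions of one variable. Unequal charges and the partial wave expansion were treated in \cite{NO,DGS,DH}.

Less is known at higher points. Nilpotent invariants appear \cite{EHW}, and the rational invariants were constructed in \cite{HH2}, but one still has to find which combinations are analytic in the internal coordinates. For loop integrands it is enough to keep half of the odd coordinates and half of the supercharges. In that setting the invariants of maximal degree were found in \cite{EHKS}, and those of next-to-maximal degree in \cite{CDE} and, systematically, in \cite{BDHS}. They are obtained by acting with sixteen supercharges on a potential. For the leading component, five-point bootstrap calculations \cite{GPZ,GMP} impose the necessary conditions that come from the topological twist of Drukker and Plefka \cite{DP} and from the chiral algebra \cite{Beem}. Multipoint identities on line defects are discussed in \cite{Bliard}.

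The closest work we know of is M\"uller's thesis on higher-point Ward identities \cite{Mu}, together with work of Meneghelli and M\"uller announced in \cite{BDHS}. We have not been able to compare formulae with these. They may overlap with our statements about five supercurrents, and we claim no priority for the necessary conditions of Theorem 2 in that case. We know of no earlier count, or proof of completeness, for arbitrary $n$.

In this paper we extend both parts of the result of \cite{HH}, the number of functions and the protected remainder, to any number of points. The count uses the idea that correlators and scattering amplitudes have the same number of structures \cite{KSD}, and it resembles the count of superamplitudes in \cite{EFK}. The proof of completeness uses the weight argument of Teleman \cite{Tel,HL}. We apply it on the space of supercharges, to show that only one twist contributes.

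Section 2 reviews the formalism and states the results. In section 3 the Ward identities are placed in a complex, which is used in section 4 to count the functions and in section 5 to construct the general solution. Section 6 deals with five supercurrents.

\section{$n$-point functions}

Analytic superspace is the Grassmannian of $(2|2)$-planes in $\bC^{4|4}=T\oplus I$, where $T$ is twistor space and $I$ is the fundamental representation of the internal group. In the usual chart
\begin{equation}
X=\begin{pmatrix}x&\lambda\\ \pi&y\end{pmatrix},\qquad \delta X=B+AX+XD+XCX ,
\end{equation}
and an operator of charge $p$ transforms with the weight $p\,{\rm str}(A+XC)$. The propagator is $g_{ij}={\rm sdet}X_{ij}^{-1}$. The even coordinates describe planes $\sx\subset T$ and $\sy\subset I$, and we write $\Gr$ for the compact space of planes $\sy$. The algebra $\fg=\mathfrak{psl}(4|4)$ has even and odd parts
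\[
\fg_0=\mathfrak{sl}(T)\oplus\mathfrak{sl}(I),\qquad
\fg_1=V\oplus\bar V,\qquad V=\Hom(I,T),\quad \bar V=\Hom(T,I).
\]

Fix $n\geq5$ and charges $p_1\geq\dots\geq p_n\geq2$, with sum $|p|$. Let $M$ be the space of $n$-point superfunctions with these charges which are holomorphic on the whole of $\Gr^n$ and for $x$ near a given configuration. The Ward identities say that the correlator $F$ lies in $M^{\fg}$. The operators need not be identical.

All our statements are local in $x$, and we take $x$ to be {\it generic}. This means that the planes $\sx_i$ are pairwise transverse, that no plane meets five of them non-trivially, and that only scalars in ${\rm End}\,T$ preserve them all. The first two conditions say that the $x_{ij}^2$ and the five-point Gram determinants are non-zero. Near such a configuration we choose an affine slice ${\cal B}$ transverse to the conformal orbits. Its dimension is $d=4n-15$.

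Solutions decompose according to their $U(1)_Y$ charge $u$, the number of $\lambda$s minus the number of $\pi$s. The centre of $SL(I)$ requires $u\equiv2|p|$ mod 4, and we consider only such $u$. Let $\Q^{16}$ and $\bar\Q^{16}$ be the products of bases of $V$ and $\bar V$, and put
\[
\cN=\Q^{16}\bar\Q^{16}.
\]
We shall see that $\cN$ maps $M^{\fg_0}$ to $M^{\fg}$. We call elements of $M^{\fg_0}$ potentials. If all $p_i\geq3$, a potential is a finite list of unconstrained functions on ${\cal B}$.

The Ward identities form a linear system of differential equations on ${\cal B}$. By its {\it number of arbitrary functions} we mean the number of free functions of all $d$ variables in the general solution. Precisely, this is the rank of the corresponding module over the differential operators on ${\cal B}$, which is the last Cartan character. The number of functions in a given component is the rank of the submodule which that component generates.

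\begin{theorem}
For all $n\geq5$ and $p_i\geq2$, the number of arbitrary functions in the solutions of $U(1)_Y$ charge $u$ is
\begin{equation}\label{count}
N_u=\dim\Big(\Lambda^{4(n-4)+u}\big(I\otimes\bC^{2n-8}\big)\otimes\bigotimes_{i=1}^n[0,p_i-2,0]\Big)^{SL(I)} .
\end{equation}
The solutions of the form $\cN\Psi$ already contain this number of functions.
\end{theorem}

If one puts $n=4$ and $p_i=Q$ in (\ref{count}) one recovers the number $\frac12Q(Q-1)$ of \cite{HH}.

Next let $G(x,y)$ be the leading component of $F$. We regard $x$ and $y$ as vectors with $4n$ components $x^a,y^a$, by identifying spinor and internal indices.

\begin{theorem}
For any charges, the leading component of a solution satisfies
\begin{equation}\label{ward}
G(x,x)=c,\qquad
\Big(\frac{\del^2G}{\del x^a\del y^b}-\frac{\del^2G}{\del x^b\del y^a}\Big)\Big|_{y=x}=0 ,
\end{equation}
where $c$ is a constant.
\end{theorem}

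The first condition is that of \cite{DP}. The second says that the one-form $\del_{y^a}G|_{y=x}\,dx^a$ is closed. Our main result is the following.

\begin{theorem}
Let $n\geq5$ and suppose that
\begin{equation}\label{range}
p_n\geq4,\qquad p_2+\dots+p_n-p_1>8n-28,\qquad p_5+\dots+p_n>4n-15 .
\end{equation}
If $|p|$ is even, fix a product $\Pi$ of propagators with the given charges. If $|p|$ is odd, put $\Pi=0$.

(a) The general solution of the Ward identities is
\begin{equation}\label{main}
F=c\,\Pi+\Q^{16}\bar\Q^{16}\,\Psi ,
\end{equation}
where $\Psi$ is an arbitrary potential and $c$ is the constant in (\ref{ward}).

(b) A function $G$ which is conformally covariant, $SL(I)$ invariant and analytic on $\Gr^n$ is the leading component of a solution if and only if it satisfies (\ref{ward}).
\end{theorem}

For equal charges $Q$, (\ref{range}) holds for every $n$ if $Q\geq8$, and for $n\leq7$ if $Q\geq6$. Some restriction on the charges is needed in (b), as the last result shows.

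\begin{theorem}
The correlator $\langle22222\rangle$ contains seven arbitrary functions: five with $u=0$ and one each with $u=\pm4$. Its leading component contains exactly three.
\end{theorem}

The leading component has 22 internal structures. The first condition in (\ref{ward}) fixes one combination of them, and the second expresses five combinations through a single function, so at least 17 functions survive. The chiral algebra constrains only special configurations and does not lower this number.

\section{The Ward complex}

\subsection{Component fields}

The coordinates $\lambda$ and $\pi$ are fibre coordinates on the bundles
\[
E=\bigoplus_i\Hom(\sy_i,T/\sx_i),\qquad \bar E=\bigoplus_i\Hom(\sx_i,I/\sy_i).
\]
If superfunctions are filtered by odd degree, the graded pieces are the bundles $\Lambda^kE^*\otimes\Lambda^l\bar E^*\otimes\cO(p)$ on $\Gr^n$, where $\cO(p)=\bigotimes_i(\det\sy_i^*)^{p_i}$. At one point the irreducible summands have highest weights $(p-\mu_2,p-\mu_1,\nu_1,\nu_2)$, where $\mu$ and $\nu$ are Young diagrams inside a $2\times2$ square.

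By Bott's theorem there is no higher cohomology for $p\geq3$, so the component fields are unconstrained. For $p=2$ the only higher cohomology is $H^1$, for $\mu_1=\nu_1=2$ and $\mu_2,\nu_2\leq1$. It carries the representations of the divergences of the $SU(4)$ current, the supersymmetry currents and the stress tensor. We use the standard fact that analyticity imposes just the conservation of these currents, so that the charge 2 superfield is the supercurrent multiplet \cite{HH3}.

In both cases the character $\chi_p$ of the fields minus the constraints is an Euler characteristic on $\Gr$. Let $t$ count $u$, write $\Lambda_t=\sum t^k\Lambda^k$, and ignore Lorentz spin. Since $\det(I/\sy)=\cO(1)$,
\[
\Lambda_t(\sy\otimes\bC^2)\,\Lambda_{1/t}((I/\sy)^*\otimes\bC^2)=\Phi\cdot\cO(-2),\qquad
\Phi:=t^{-4}\Lambda_t(I\otimes\bC^2).
\]
The same manipulation applies to $\Lambda\fg_1^*$, so that
\begin{equation}\label{char}
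\chi_p=\Phi\cdot[0,p-2,0],\qquad {\rm ch}\,\Lambda\fg_1^*=\Phi^4 .
\end{equation}
These characters are self-dual.

\subsection{The complex}

We use a standard fact about Lie superalgebras \cite{BF}. For a subalgebra containing $\fg_0$, induction and coinduction agree up to the character given by the top exterior power of the quotient. For $\fg_0$ and $\fg_0\oplus\bar V$ this character is trivial.

Let $R_j=U(\fg)\otimes_{U(\fg_0)}S^j\fg_1$ be the Koszul resolution of the trivial module. By the fact just quoted, $R_0$ has a unique invariant line. The vector $\bar\Q^{16}\in R_0$ generates the module induced from the trivial representation of $\fg_0\oplus\bar V$. This submodule also has an invariant line, which must be its only line killed by $V$, namely that of $\Q^{16}\bar\Q^{16}$. Hence $\cN$ is invariant in $R_0$, and it maps potentials to solutions. It is the Berezin integral over the supergroup (see also \cite{Gor}).

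Now join the resolution $R_\bullet\to\bC$ to its dual $\bC\to R^*_\bullet$ and apply $\Hom_{\fg}(\,\cdot\,,M)$. This gives a complex $\cT$ with
\[
\cT^j=(M\otimes S^j\fg_1^*)^{\fg_0},\qquad \cT^{-1-j}=(M\otimes S^j\fg_1)^{\fg_0}\qquad(j\geq0).
\]
The map $\cT^{-1}\to\cT^0$ is $\cN$. The other maps are of first order in the odd generators, and their leading terms are the Koszul differentials. Thus $H^0(\cT)$ is the space of solutions modulo those of the form $\cN\Psi$.

Taking $\fg_0$ invariants is exact here. Indeed $SL(I)$ is reductive, and $\mathfrak{sl}(T)$ acts locally freely, so that imposing conformal invariance amounts to restricting to ${\cal B}$.

\section{Counting the functions}

Each $\cT^j$ is the solution space of a finitely generated module $\cM_j$ over the differential operators on ${\cal B}$. Its generators are component correlators and its relations are the conservation equations, if any. The Ward identities correspond to the cokernel of $\cM_1\to\cM_0$. We filter by scaling dimension, so that a derivative has order 1 and a supercharge has order $\frac12$. The rank of a module is the dimension of its symbol module at a generic covector \cite{Kas}.

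A covector on ${\cal B}$ is a set of momenta
\[
P_i\in\Hom(T/\sx_i,\sx_i)\subset\mathfrak{sl}(T),\qquad \sum_iP_i=0 .
\]
For a generic covector no $P_i$ is null. For example, the gradient of $\log(x_{12}^2x_{34}^2/x_{13}^2x_{24}^2)$ at point 1 has square $4x_{23}^2/(x_{12}^2x_{13}^2)$, and the other points are similar.

Let $W$ be the tensor product of the spaces of component fields at these momenta, taken modulo the conservation equations. The symbols of the latter have maximal rank at non-null momentum, so ${\rm ch}\,W=\prod\chi_{p_i}$. The symbol of $\cM_j$, for $j\geq0$, is the singlet part of $W\otimes S^j\fg_1$.

At leading order an element of $\fg_1$ acts at point $i$ as a Poincar\'e supercharge, through its image in $\Hom(I,T/\sx_i)\oplus\Hom(\sx_i,I)$. These supercharges satisfy
\[
\{\beta,\gamma\}={\rm tr}(\gamma P_i\beta),
\]
which is a non-degenerate form. So $W$ is a module for a Clifford algebra with $16n$ generators.

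The map from $\fg_1$ to the space of generators is injective because $\sx_1$ and $\sx_2$ are transverse. Its image is isotropic because $\sum P_i=0$. Together with a dual isotropic subspace it generates the matrix algebra ${\rm End}\,\Lambda\fg_1$. It follows that {\it $W$ is a free module over $\Lambda\fg_1$}.

For a free module the Koszul complexes are exact, and the product of all the generators maps the coinvariants isomorphically onto the invariants. The symbol complex of $\cM_\bullet$ is therefore exact at a generic covector. By the spectral sequence of the filtration, the homology of $\cM_\bullet$ has rank zero. This proves the last sentence of Theorem 1.

The same spectral sequence, applied to $\cM_2\to\cM_1\to\cM_0\to0$, shows that the rank of the Ward identities is the number of singlets in $W/\fg_1W$. By freeness and (\ref{char}),
\[
{\rm ch}(W/\fg_1W)=\Phi^{\,n-4}\prod_i[0,p_i-2,0],
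\]
and the coefficient of $t^u$ gives (\ref{count}). \hfill$\square$

\medskip
At five points the relevant representations are
\[
u=0:\ \ 5\cdot{\bf1}+3\cdot{\bf15}+{\bf20'},\qquad u=\pm2:\ \ 3\cdot{\bf6}+({\bf10}\mbox{ or }\overline{\bf10}),\qquad u=\pm4:\ \ {\bf1}.
\]
So $\langle22222\rangle$, $\langle32222\rangle$ and $\langle42222\rangle$ contain 7, 6 and 1 functions, and $\langle pp222\rangle$ contains 11 for every $p\geq3$. For $n$ supercurrents, $N_{4(k-n+4)}$ is the dimension of the $GL(2n-8)$ representation with $k$ rows of length 4. At six points this gives $1+35+105+35+1=177$ functions.

\section{Construction of $n$-point functions}

We first solve the identities near the locus $y=x$. We then show that, in the range (\ref{range}), analyticity on the rest of $\Gr^n$ imposes nothing further.

\subsection{The neighbourhood of $y=x$}

Identify $I$ with $T$ and put $s=y-x$. The identity maps in $V$ and $\bar V$ act, in the coordinates $(x,s,\lambda,\pi)$, as
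\begin{equation}
d_1=\pi\cdot\del_x+s\cdot\del_\lambda,\qquad d_2=\lambda\cdot\del_x-s\cdot\del_\pi ,
\end{equation}
with no weight terms. They anticommute and square to zero.

Write the $u=0$ part of a solution as $G+\lambda^a\pi^bG_{ab}+\cdots$. The terms of $d_1F=d_2F=0$ which are linear in the odd variables give
\[
\del_{x^b}G=-s^aG_{ab},\qquad \del_{x^a}G=-s^bG_{ab},
\]
where the derivatives are at fixed $s$. Hence $G$ is constant at $s=0$, and there $\del_{s^a}\del_{x^b}G=-G_{ab}=\del_{s^b}\del_{x^a}G$. This proves Theorem 2.

Now consider germs at the point $x=x_0$, $s=\lambda=\pi=0$. Call a potential {\it admissible} if each of its terms has at least 15 $\lambda$s and 15 $\pi$s.

\begin{lemma}
A germ of a solution which vanishes at this point equals $\cN\Psi$ for an admissible germ $\Psi$. A $\fg_0$ invariant germ $G$ satisfying (\ref{ward}) with $c=0$ is the leading component of such an $\cN\Psi$.
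\end{lemma}

\begin{proof}
All the $g_{ij}$ equal 1 at the point. Dividing by a product of powers of them, fractional if necessary, we may assume that the weights vanish.

Let $\Sigma$ be the subspace on which $x\in{\cal B}$ and $s,\lambda,\pi$ are tangent to ${\cal B}$. It is preserved by $d_1$ and $d_2$. As a vector space,
\[
\fg=\langle d_1,d_2\rangle\oplus\fm,\qquad \fm=\mathfrak{gl}(1|1)\otimes\mathfrak{sl}(T).
\]
The tangent space at our point is $\mathfrak{gl}(1|1)\otimes\bC^{4n}$, and $e\otimes\xi\in\fm$ gives the vector $e\otimes\xi(x_0)$. So $\fm$ frames the normal bundle of $\Sigma$, and a solution is determined by its restriction to $\Sigma$.

Let $m_1,\dots,m_{30}$ be a basis of the odd part of $\fm$. By the Poincar\'e-Birkhoff-Witt theorem $R_0$ is free over $\Lambda(d_1,d_2)$. Since $\cN$ is killed by $d_1$ and $d_2$, after normalisation
\begin{equation}\label{pbw}
\cN=d_1d_2\,(m_1\cdots m_{30}+\mbox{terms of lower degree})\quad\mbox{in }R_0 .
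\end{equation}
In the local quotient by $\fg_0$, $\Sigma$ is cut out by 30 odd functions $\xi^\alpha$, which we choose dual to the $m_\alpha$ along $\Sigma$. Given a function $\psi$ on $\Sigma$ of charge $u$, extend it to a $\fg_0$ invariant of odd degree at least $|u|$, and put $\Psi=\xi^1\cdots\xi^{30}\psi$. Then (\ref{pbw}) gives $\cN\Psi|_\Sigma=\pm d_1d_2\psi$. The charge $u$ part of $\Psi$ has the same property. It is admissible because its odd degree is at least $30+|u|$.

It remains to write our functions on $\Sigma$ as $d_1d_2\psi$. This is the Poincar\'e lemma for two differentials, familiar from balanced topological theories \cite{DM}. Put $\iota=(x-x_0)\cdot\del_s$. Then
\[
\{d_1,[d_2,\iota]\}=(x-x_0)\cdot\del_x+s\cdot\del_s+\lambda\cdot\del_\lambda+\pi\cdot\del_\pi=:e .
\]
The operator $e$ commutes with $d_1,d_2$ and is invertible on germs which vanish at the origin. So a solution vanishing there satisfies $F|_\Sigma=d_1d_2(\iota e^{-1}F|_\Sigma)$.

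For the second statement, (\ref{ward}) gives $G|_\Sigma=s^a\del_af(x)+s^as^bh_{ab}(x,s)$ for some $f$ and $h_{ab}$. This is the leading component of $d_1d_2(f+\lambda^a\pi^bh_{ab})$.
\end{proof}

\subsection{Removal of the other twists}

Assume (\ref{range}). We attach two degrees to the terms of $\cT$. In $\cT^j$, $j\geq0$, let $a$ be the number of $\lambda$s plus the number of factors $V^*$. In $\cT^{-1-j}$ let $a$ be the number of $\lambda$s, minus 16, minus the number of factors $V$. Define $b$ in the same way using $\pi$ and $\bar V$.

The differential preserves $u=a-b$ and does not lower $a+b$. It therefore induces graded complexes $\cT_{a,b}$, in which the supercharges act only by shifting $\lambda$ and $\pi$. Let $\cT^{\rm loc}$ be the corresponding complex of germs at the point of section 5.1.

\begin{lemma}
For $a,b\geq-1$ the restriction $\cT_{a,b}\to\cT_{a,b}^{\rm loc}$ is an isomorphism on cohomology.
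\end{lemma}

\begin{proof}
{\it Step 1: separating $V$ and $\bar V$.} On $\Gr^n$ form the complexes
\[
C_a^+=\bigoplus_j\Lambda^{a-j}E^*\otimes S^jV^*,\qquad
C_a^-=\bigoplus_j\Lambda^{16+a+j}E^*\otimes S^jV\otimes\det V ,
\]
with the differentials given by the natural map $V\to E$. Contraction with $\det V$ maps $C_a^-$ to $C_a^+$. The cone $\cC_a$ of this map is a complex of Eagon-Northcott type. Up to a shift, it is the direct image from $\mathbb P(V)\times\Gr^n$ of the Koszul complex of the equations
\begin{equation}\label{locus}
\beta\,\sy_i\subset\sx_i\qquad(\beta\in V,\ i=1,\dots,n),
\end{equation}
twisted by $\cO_{\mathbb P(V)}(a)$ \cite{Eis}. Define $\bar C_b^\pm$ and $\bar\cC_b$ similarly.

Then $\cT_{a,b}$ consists of the $SL(I)$ invariant sections of the cone of $C_a^-\otimes\bar C_b^-\to C_a^+\otimes\bar C_b^+$, twisted by $\cO(p)$. By section 3.1 none of the terms has higher cohomology. Factoring the map through $C_a^-\otimes\bar C_b^+$ exhibits the cone as an extension of $\cC_a\otimes\bar C_b^+$ and $C_a^-\otimes\bar\cC_b$.

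Passing to dual spaces and annihilators of planes exchanges barred and unbarred objects, and it preserves genericity. So it is enough to prove the lemma for
\[
(-)\quad \cC_a\otimes\bar C_b^-\quad(a,b\geq-1),\qquad\qquad(+)\quad \cC_a\otimes\bar C_b^+\quad(a\geq b).
\]
We may do this for $\cC_a\otimes\cE$, one term $\cE$ of $\bar C_b^\pm$ at a time.

{\it Step 2: invertible $\beta$.} Where $\beta$ is invertible, (\ref{locus}) cuts out transversally the graph $\sy_i=\beta^{-1}\sx_i$, which is a single orbit. The invariant cohomology over this open set is thus the fibre of $\cE\otimes\cO(p)$ at $y=x$.

At $y=x$ the only solutions of (\ref{locus}) are the scalars, by genericity. So only invertible $\beta$ occur nearby, and the local complex reduces to the same fibre, compatibly with restriction. We must therefore show that the $\beta$ of rank $r=1,2,3$ contribute nothing. Both sides are equivalent to finite complexes of vector bundles on ${\cal B}$, so we may fix $x$.

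{\it Step 3: a criterion.} Take the cohomology on $\Gr^n$ of the Koszul complex tensored with $\cE\otimes\cO(p)$. Twist it by $(\det I)^\kappa$, where
\[
\kappa=\tfrac14(2|p|-a+b).
\]
The result is a $GL(I)$ equivariant complex $\cF$ of vector bundles on $V$. The space we want is the $GL(I)$ invariant cohomology of $\cF$ on $V\setminus0$, since the centre of $GL(I)$ selects the degree $a$.

For $\beta$ of rank $r$ put $K=\ker\beta$ and $L={\rm im}\,\beta$. Let $\nu$ be the weight under the subgroup which scales $K$ and fixes a complement, normalised so that $K^*$ has $\nu=1$. The invariant local cohomology along the rank $r$ stratum vanishes if
\begin{equation}\label{crit}
\nu+(4-r)^2>0\quad\mbox{on the cohomology of the fibre }\cF|_\beta,\ \mbox{for all $\beta$ of rank $r$}.
\end{equation}

This is the argument of \cite{Tel,HL}, which runs as follows in our case. The local cohomology is filtered by the complexes $\cF\otimes\det{\sf N}\otimes S^k{\sf N}$ on the stratum, where ${\sf N}=\Hom(K,T/L)$ has dimension $(4-r)^2$ and weight 1. For given $L$ the stratum is one orbit, with stabiliser $GL(K)\ltimes\Hom(I/K,K)$. The cochains of the unipotent factor have $\nu\geq0$. So (\ref{crit}) makes every weight positive, and there are no invariants.

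{\it Step 4: the weights.} Put $\ell_i=\dim(L\cap\sx_i)$ and $r_i=r-\ell_i$. The map $I\to T/\sx_i$ induced by $\beta$ has rank $r_i$; call its kernel $K_i$. The Koszul complex at point $i$ is equivalent to the bundle $\Lambda(\sy_i\otimes\bC^{2-r_i})$ on the Grassmannian of planes in $K_i$.

On a smooth projective variety, the weights on the cohomology of an equivariant bundle are at least the smallest weight at a fixed point. This follows from the Bia\l ynicki-Birula decomposition. At a fixed point put $m_i=\dim(\sy_i\cap K)$. Since $\dim K_i/K=\ell_i$, we have $m_i\geq2-\ell_i$.

The factor $\cO(p_i)$ has $\nu=p_im_i$. The exterior algebra has $\nu\geq-(2-r_i)m_i$, and the twist has $\nu=-(4-r)\kappa$.

In case $(-)$ we have $\cE=\Lambda^{16+b+j}\bar E^*\otimes S^j\bar V\otimes\det\bar V$. At point $i$, $\bar E^*$ has $2(r-2+m_i)$ directions of weight 0, and the rest have weight 1. Also $\nu\geq-j$ on $S^j\bar V$, and $\nu=-4(4-r)$ on $\det\bar V$. Hence on $\cE$
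\[
\nu\geq b+4r-2\sum_i(r-2+m_i).
\]
The total coefficient of $m_i$ is $p_i-4+r_i\geq0$, so the worst case is $m_i=2-\ell_i$. Adding the contributions gives
\begin{equation}\label{bound}
\nu+(4-r)^2\ \geq\ 12+(r-2)^2+\frac{(4-r)a+rb}{4}+\sum_iw_i\ \geq\ 11+(r-2)^2+\sum_iw_i ,
\end{equation}
where $w_i=(p_i-4+r-\ell_i)(2-\ell_i)+4-2r-\frac12(4-r)p_i$. The possible values are
\[
\begin{array}{c|ccc}
w_i&\ell_i=0&\ell_i=1&\ell_i=2\\ \hline
r=1&\frac12p_i-4&-\frac12p_i-2&\\
r=2&p_i-4&-3&-p_i\\
r=3&&\frac12p_i-4&-\frac12p_i-2
\end{array}
\]

For $r=1$ or 3, transversality allows the larger value of $\ell_i$ at one point at most. The right-hand side of (\ref{bound}) is then at least $14-4n+\frac12(|p|-2p_1)$, which is positive by the second inequality in (\ref{range}).

For $r=2$ there are two possibilities. If $L$ is one of the $\sx_i$, all the other $\ell_i$ vanish, and the bound is at least $15-4n+|p|-2p_1>4n-13>0$. Otherwise $\ell_i\leq1$, and $\ell_i=1$ at four points at most. The bound is then at least $-1+\sum_{i\geq5}(p_i-4)$, which is positive by the third inequality in (\ref{range}).

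In case $(+)$ we have $\nu\geq0$ on $\cE$. Using $a\geq b$, the same calculation gives
\[
\nu+(4-r)^2\geq(4-r)^2+\sum_i(w_i+2r_i).
\]
This exceeds the right-hand side of (\ref{bound}) by $1-4r+2\sum r_i$. That number is positive, because transversality gives $r_1+r_2\geq r$ and $r_3+r_4\geq r$. So (\ref{crit}) holds in all cases.
\end{proof}

\subsection{The general solution}

We can now prove Theorem 3. If $|p|$ is even, $\Pi$ exists because $2p_1<|p|$. It is a solution, and it equals 1 at $y=x$. If $|p|$ is odd, every solution has $u\neq0$ and vanishes at $y=x$. By (\ref{pbw}), every $\cN\Psi$ is a solution with $c=0$.

Let $\cT'$ be the subcomplex of $\cT$ with fixed $u$ and $a,b\geq-1$. It contains all of $\cT^0$ with this $u$, and its degree $-1$ part consists of the admissible potentials. The filtration is finite in each degree, so Lemma 2 shows that $\cT'\to\cT'^{\,\rm loc}$ is an isomorphism on cohomology.

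If $F$ is a solution, the class of $F-c\Pi$ vanishes locally by Lemma 1. It therefore vanishes in $H^0(\cT')$, and this is (\ref{main}).

For (b), take $u=0$ and divide $\cT'$ by the terms with $a\geq1$. The quotient has no terms of positive degree. Its $H^0$ is the space of $\fg_0$ invariant leading components, modulo the leading components of $\cN\Psi$ with $\Psi$ admissible. Lemma 2 applies to this quotient as well. If $G$ satisfies (\ref{ward}), then $G$ minus the leading component of $c\Pi$ has vanishing local class, by Lemma 1. Its global class therefore vanishes, and $G$ is the leading component of some $c\Pi+\cN\Psi$. The converse is Theorem 2. \hfill$\square$

\medskip
The theorem has a consequence for arbitrary charges. Multiplication by a high power of $\prod_{i<j}g_{ij}$ preserves (\ref{ward}) and brings the charges into the range (\ref{range}). So any $G$ as in (b) which satisfies (\ref{ward}) has a superconformal extension with poles only at $y_{ij}^2=0$. At generic $x$, all further identities at low charge come from cancelling these poles.

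\section{Five supercurrents}

The first statement of Theorem 4 was obtained in section 4. For the second we describe the symbols explicitly.

Let $H=\bigoplus T/\sx_i$, which has dimension 10 and contains $T$. Let $H'\supset T$ be the six-dimensional kernel of the map $H\to T$, $(c_i)\mapsto\sum P_ic_i$. The dual of $W$ has dimension $256^5=2^{40}$, so it is the irreducible Clifford module $\Lambda(H\otimes I^*)$.

Here $V$ acts by multiplication with $T\otimes I^*$, and $\bar V$ by contraction with the covectors that vanish on $H'\otimes I^*$. The invariants are
\[
\Lambda^{16}(T\otimes I^*)\wedge\Lambda\big((H'/T)\otimes I^*\big).
\]
The singlets with $u=0$ form the five-dimensional space $S^4(H'/T)$. It is spanned by the vectors $\delta_C=\Lambda^{20}(C\otimes I^*)$, where $C=T+\bC c$ and $c\in H'$.

The $\bf20'$ occurs only once in the multiplet. So the leading component of $\delta_C$ is, up to normalisation, the $20\times20$ determinant
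\begin{equation}\label{det}
\Delta(c;y)=\det\Big(\Hom(I,C)\to\bigoplus_i\Hom(\sy_i,T/\sx_i)\Big),
\end{equation}
which is a quartic form on $H'/T$. The number of functions in $G$ is at least the dimension of the span of these quartics as $y$ varies, at any covector with non-null momenta.

\subsection{The lower bound}

Split $I=\bC^2\oplus\bC^2$ and take each $\sy_i$ to be a sum of two lines. Then (\ref{det}) is a product of two $10\times10$ determinants, each quadratic in $c$.

Send $x_5$ to infinity and use $T$ to set $c_5=0$. In one factor $\bC^2$ choose the lines at points $i,j$ to be the first axis, those at $k,l$ to be the second, and that at point 5 to be the diagonal. Eliminating the two copies of $T$ leaves
\[
q_{ij|kl}=\langle x_{ij}^{-1}c_{ij},\,x_{kl}^{-1}c_{kl}\rangle ,\qquad c_{ij}=c_i-c_j,
\]
where $\langle\,,\rangle$ is the antisymmetric product of spinors.

In this frame the momenta are $2\times2$ matrices $k_i$. With sums over $i\leq4$, they satisfy
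\[
\sum k_i=\sum k_ix_i=\sum x_ik_i=0,\qquad k_5=\sum x_ik_ix_i ,
\]
and $H'$ is defined by $\sum k_ic_i=\sum x_ik_ic_i=0$. In terms of Pauli matrices, choose
\[
(x_1,x_2,x_3,x_4)=(\sigma_1,\sigma_2,\sigma_3,0),\qquad (k_1,k_2,k_3)=(\sigma_1,\sigma_2,-2\sigma_3).
\]
This configuration is generic, and $k_5=-k_4=\sigma_1+\sigma_2-2\sigma_3$, so all five momenta are invertible. The space $H'/T$ is parametrised by a spinor $\chi$:
\[
c_1=(\sigma_1-\sigma_3)\chi,\quad c_2=(\sigma_3-\sigma_2)\chi,\quad c_3=\tfrac12(\sigma_1-\sigma_2)\chi,\quad c_4=0 .
\]
Substitution gives
\[
q_{12|34}=-\tfrac i2\langle\chi,(\sigma_1-\sigma_2)\chi\rangle,\qquad
q_{23|14}=-\tfrac i2\langle\chi,(\sigma_1+2\sigma_2)\chi\rangle .
\]
These are not proportional, so their squares and their product are three independent quartics. By semicontinuity the span has dimension at least three at a generic covector.

\subsection{The upper bound}

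Supertransposition of $X$ sends $x\to x^T$ and $y\to y^T$, and exchanges $\lambda$ and $\pi$ up to transposition and sign. It maps solutions to solutions, and it defines an involution $\tau$ of those with $u=0$. A five-point leading component depends only on the $x_{ij}^2$ and $y_{ij}^2$, so it is unchanged by $\tau$. The number of functions in $G$ is therefore at most the number in the $\tau$-even solutions.

Five generic points can be moved into a three-plane, so we may choose ${\cal B}$ to consist of symmetric matrices $x_i$. Then $\tau$ fixes ${\cal B}$. The $k_i$, being gradients of cross-ratios, are symmetric too. They define a non-degenerate symmetric form on $H$, for which $H'=T^\perp$.

Up to scale, $\delta_C$ is the only vector killed by the Clifford generators $C\otimes I^*$ and $C^\perp\otimes I$. Since $\tau$ exchanges the two kinds of generator, $\tau\delta_C$ is proportional to $\delta_{C^\perp}$. The map $C\mapsto C^\perp$ is a non-trivial involution of the projective line $\mathbb P(H'/T)$. Hence the eigenspaces of $\tau$ on $S^4(H'/T)$ have dimensions 3 and 2.

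The leading component vanishes on the odd eigenspace and has rank at least three. So the even eigenspace is the three-dimensional one. The even solutions therefore contain three functions, and so does $G$. This proves Theorem 4. \hfill$\square$

\medskip
The other two functions with $u=0$ belong to parity-odd solutions whose leading component vanishes.

\section{Conclusions}

We have counted the arbitrary functions in the correlator of any number of chiral primary multiplets of any charges. In the range (\ref{range}) we have found the general solution and the complete set of identities for its leading component.

At four points the protected part of the solution involves functions of one variable. At generic configurations of five or more points, in this range, the part which does not come from a potential is a single constant. Drukker and Plefka argued that this constant does not depend on the coupling \cite{DP}. If that is granted, (\ref{main}) is a partial non-renormalisation theorem for $n$ points: the correlator differs from its free value by $\Q^{16}\bar\Q^{16}\Psi$.

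The results have some limitations. They are local, and we have not studied continuation to special configurations, such as the coplanar ones on which the chiral algebra lives. We have not imposed crossing symmetry, and the potential in (\ref{main}) is not unique. We do not claim that the range (\ref{range}) is optimal. Outside it, and in particular for supercurrents, we have shown that potentials supply all the functions of $4n-15$ variables, but we have not excluded a remainder depending on fewer variables. It would be useful to determine this remainder, and to write the 22 structures of $\langle22222\rangle$ explicitly in terms of three functions.

\end{document}
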